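\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bP}{\overline{\mathcal P}}
\newcommand{\bF}{\overline F}
\newcommand{\bY}{\overline Y}
\newcommand{\bx}{\bar x}
\newcommand{\bv}{\bar v}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}

\title{A short proof of condition-number-independent mixing\\ for discretized Riemannian Hamiltonian Monte Carlo}
\author{Claude}
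\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Kook, Lee, Shen and Vempala \cite{KLSV23} says that Riemannian Hamiltonian Monte Carlo, discretized by a suitable integrator with step size $h$, samples the density $e^{-\alpha^\top x}$ on a polytope with $m$ constraints in $\R^n$ in $\tO(m/h^2)$ steps, whatever $\alpha$ and the shape of the polytope. We give a short proof based on Cauchy's estimate and Gaussian integration by parts. It allows steps of order $n^{-1/2}$ in place of $n^{-7/12}$. It also improves the mixing time of the implicit midpoint method (IMM) and the generalized Leapfrog method (LM) from $\tO(mn^3)$ to $\tO(mn^{3/2})$. For abstract integrators, we state explicitly a one-to-one property on which the original proof relies, and we show that the theorem is false without it.
\end{abstract}

\section{Introduction}

Sampling from a polytope is the basic step in computing volumes and in exploring the steady states of metabolic networks. The polytopes that occur in these applications can be very skewed. It is therefore valuable to have samplers whose convergence rate depends only on the dimension and the number of constraints.

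\paragraph{Non-Euclidean samplers}
The ball walk and hit-and-run achieve such a rate only after the body has been rounded. Riemannian Hamiltonian Monte Carlo (RHMC) \cite{GC11} avoids rounding by moving in a local metric, here the Hessian of the logarithmic barrier. With a numerical integrator and a Metropolis filter, it works well in very high dimension \cite{KLSV22}.

Kook, Lee, Shen and Vempala \cite{KLSV23} gave the first convergence rate for the discretized chain. Their proof extends the Riemannian framework of \cite{LV18}. It studies variations of Hamiltonian curves, introduces a dozen smoothness parameters, and imports curvature estimates for the logarithmic barrier. The error and the Jacobian of each integrator are then computed separately.

\paragraph{Contribution}
We prove their main theorem, on exponential densities over polytopes, and its three corollaries without this machinery. The Hamiltonian vector field is a rational function, so one step of the dynamics is holomorphic in the position, the velocity and the step size. A single bound on the \emph{size} of this map on a complex ball then controls every derivative that we need. We use no lemma from \cite{KLSV23} or \cite{LV18}.

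Two points about scope should be noted. First, the theorem for abstract integrators needs a correction, explained after Definition~\ref{def:sensitive}. The results for the exact flow, IMM and LM are unconditional. Second, \cite{KLSV23} reach their theorem through a bound for general densities in terms of the smoothness parameters. We bypass that intermediate bound and do not reprove it.

\subsection{Prior work}

For the uniform density, the Dikin walk mixes in $\tO(mn)$ steps \cite{KN12}. RHMC with the exact flow mixes in $\tO(mn^{2/3})$ steps \cite{LV18}, or in $\tO(m^{1/3}n^{4/3})$ steps with a hybrid barrier \cite{GKV24}. For exponential densities, weighted Dikin walks mix in $\tO(n^2)$ steps \cite{CK26,Lu26}. We do not improve on these bounds. For the chains studied in \cite{KLSV23}, we know of no earlier simplification or improvement.

We keep the outline of \cite{KLSV23}: restrict to a good region, couple the ideal chain, match velocities between the ideal and discretized chains, and bound the rejection probability. Section~\ref{sec:disc} is a shortened form of their last two steps. The conductance argument is standard \cite{LS93,KN12,LLV20}.

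Our two tools are also classical. Cauchy estimates with a complex step size come from backward error analysis \cite{BG94}, \cite[Chapter IX]{HLW06}, and analyticity was recently used to bound derivatives of a barrier metric in \cite{Lu26}. Trading a change of starting point for a change of Gaussian noise, and then integrating by parts, is Bismut's method \cite{Bis84}. Its finite-difference form for Euclidean HMC is the one-shot coupling of \cite{BE23}.

\section{RHMC with numerical integrators}

\subsection{Basics of RHMC}

Let $\M=\{x\in\R^n:Ax>b\}$ be nonempty and bounded, with slacks $s_i(x)=a_i^\top x-b_i$ for $i\le m$. The target $\pi$ has density proportional to $e^{-\alpha^\top x}$ on $\M$. Set
\[
g(x)=\sum_i\frac{a_ia_i^\top}{s_i(x)^2},\qquad U(x)=\alpha^\top x+\tfrac12\log\det g(x),\qquad H(x,v)=U(x)+\tfrac12v^\top g(x)^{-1}v .
\]
With $Q(x,v)=\nabla_x\big(\frac12v^\top g(x)^{-1}v\big)$, the Hamiltonian equations are
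\[
\dot x=\partial_vH=g(x)^{-1}v,\qquad \dot v=-\partial_xH=-\nabla U(x)-Q(x,v).
\]
Their flow $F_t$ preserves $H$ and volume, and is time-reversible. One step of \emph{ideal RHMC} from $x$ draws $v\sim\N(0,g(x))$ and moves to $Y(x,v)$, the position component of $F_h(x,v)$. We write $\cP_x$ for the law of this point.

\subsection{Notation and setting}

The local norms are $\|u\|_x^2=u^\top g(x)u$ and $(\|v\|_x^*)^2=v^\top g(x)^{-1}v$, and $d_g$ is the Riemannian distance. We write $|\cdot|$ for the Euclidean norm on $\R^n$ or $\C^n$, and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms. The standard Gaussian measure and its density are both denoted by $\gamma$, and $Z\sim\gamma$. Implied constants are universal.

As in \cite{KLSV23}, chains are run lazily, holding with probability $\frac12$ at each step. Let $\pi_T$ be the law after $T$ steps, $\Lambda=\sup_S\pi_0(S)/\pi(S)$ the warmness, and $\eps$ the target accuracy. We may assume $\Lambda/\eps\ge4$, since otherwise $\dtv(\pi_0,\pi)\le1-1/\Lambda\le\Lambda/4<\eps$. Throughout,
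\[
L=\log\frac\Lambda\eps\ge1,\quad \rho=\frac\eps{2\Lambda}\le\frac18,\quad N=n+L,\quad R=100\sqrt N,\quad B=\{v\in\R^n:|v|\le10\sqrt n\}.
\]
By Markov's inequality, $\gamma(B)\ge0.99$.

To \emph{normalize at} $x_0\in\M$ means to use the coordinates $g(x_0)^{1/2}(x-x_0)$ and $g(x_0)^{-1/2}v$, and to divide the $i$th constraint by $s_i(x_0)$. In these coordinates
\[
x_0=0,\qquad s_i(x)=1+a_i^\top x,\qquad A^\top A=g(0)=I,\qquad|\alpha|=\|\alpha\|_{x_0}^* .
\]
This changes $H$ by a constant and preserves the equations and hypotheses below.

\subsection{Discretized RHMC}

An \emph{integrator} is a family of $C^1$ maps $\bF_h:(x,v)\mapsto(\bx,\bv)$ from open subsets of $\M\times\R^n$ to $\M\times\R^n$, with $\det D\bF_h=1$ and $\bF_h(\bx,-\bv)=(x,-v)$. One step of \emph{discretized RHMC} draws $v\sim\N(0,g(x))$ and proposes $\bY(x,v)=\bx$. It accepts with probability $\min(1,e^{H(x,v)-H(\bx,\bv)})$. Where $\bF_h$ is undefined, it proposes $x$ itself.

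We write $\bP'_x$ for the law of the proposal and $\bP_x$ for the law after the filter. The chain is reversible with respect to $\pi$, because the involution $(x,v)\mapsto(\bx,-\bv)$ preserves the measure $\min(e^{-H(x,v)},e^{-H(\bx,\bv)})\,dx\,dv$.

With $(x_h,v_h)=F_h(x,v)$, the error parameters $C_x=C_x(x,v)$ and $C_v=C_v(x,v)$ are numbers such that
\[
d_g(\bx,x_h)\le C_xh^2,\qquad\|\bv-v_h\|_x^*\le C_vh^2 .
\]
Let $v^*$ be the solution of $Y(x,v^*)=\bY(x,v)$ nearest to $v$ in $\|\cdot\|_x^*$. Lemma~\ref{lem:match} shows that it exists wherever we use it.

\begin{defn}\label{def:sensitive}
Given $x$ and $h$, the integrator is \emph{sensitive} on a set $V$ of velocities if
\begin{enumerate}
\item[(i)] $|\det D_v\bY(x,v)|\ge0.998\,|\det D_vY(x,v^*)|$ for all $v\in V$, and
\item[(ii)] the correspondence $v\mapsto v^*$ is one-to-one on $V$.
\end{enumerate}
\end{defn}

Condition (i) is the definition in \cite{KLSV23}, where it is also required at all smaller step sizes. Condition (ii) is the correspondence on which their coupling argument rests. They present it as a consequence of the other hypotheses \cite[Section 6.2.1]{KLSV23}. In Appendix~\ref{app:example} we show that it is not, and that no mixing bound holds without it. We also show there that it is automatic when the other hypotheses hold on a whole ball of velocities.

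\section{Our results}

Let $\M_\rho=\{x\in\M:(\|\alpha\|_x^*)^2\le10n^2\log^2(1/\rho)\}$.

\begin{thm}\label{thm:main}
Let $h\le10^{-8}/\sqrt N$. Suppose that for each $x\in\M_\rho$ there is a set $V_x$, of probability at least $0.99$ under $\N(0,g(x))$, on which the integrator is defined and sensitive and
\[
hC_x\le\frac{10^{-8}}{\sqrt n},\qquad h^2C_x\le\frac{10^{-8}}N,\qquad h^2C_v\le\frac{10^{-8}}{\sqrt N}.
\]
Then discretized RHMC satisfies $\dtv(\pi_T,\pi)\le\eps$ for $T=O(mh^{-2}\log\frac\Lambda\eps)$.
\end{thm}

The theorem of \cite[Section 3]{KLSV23} draws the same conclusion from
\[
h\le\frac{10^{-20}}{n^{7/12}\sqrt L},\qquad hC_x\le\frac{10^{-20}}{\sqrt n},\qquad h^2C_x\le\frac{10^{-10}}{nL},\qquad h^2C_v\le\frac{10^{-10}}{\sqrt{nL}} .
\]
These inequalities imply ours, since $N\le2nL$.

\begin{cor}\label{cor:ideal}
For every $h\le10^{-8}/\sqrt N$, ideal RHMC satisfies $\dtv(\pi_T,\pi)\le\eps$ for $T=O(mh^{-2}L)$. The largest such $h$ gives $T=O(mNL)=\tO(mn)$.
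\end{cor}

\begin{thm}\label{thm:methods}
There is a universal $c>0$ such that, for every $h\le cN^{-3/4}$, RHMC discretized by IMM or LM satisfies $\dtv(\pi_T,\pi)\le\eps$ for $T=O(mh^{-2}L)$. The largest such $h$ gives $T=O(mN^{3/2}L)=\tO(mn^{3/2})$.
\end{thm}

At the step sizes of \cite{KLSV23}, these two results give their corollaries: $O(mn^{7/6}L^2)$ steps for ideal RHMC and $O(mn^3L^3)$ steps for IMM and LM.

\section{Technical overview}

The standard facts that we quote are stated in Appendix~\ref{app:lemmas}.

\subsection{Mixing time via $s$-conductance}

All three results reduce to one-step coupling on a convex set of large measure.

\begin{prop}\label{prop:cond}
Let $K\subset\M$ be convex with $\pi(K)\ge1-\rho$, let $h\le1$, and let $P$ be a kernel reversible with respect to $\pi$. Suppose that $\dtv(P_x,P_y)\le\frac12$ for all $x,y\in K$ with $\|y-x\|_x\le h/100$. Then the lazy chain satisfies $\dtv(\pi_T,\pi)\le\eps$ for $T=O(mh^{-2}L)$.
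\end{prop}

\begin{proof}
For distinct $x,y\in K$, let $\tau$ be the largest number with $x\pm\tau(y-x)\in\overline K$. The cross-ratio distance satisfies $d_K(x,y)\ge1/\tau$. Also $\tau|a_i^\top(y-x)|\le s_i(x)$ for every $i$. Hence $d_K(x,y)\ge\|y-x\|_x/\sqrt m$.

Let $\rho<\pi(S)\le\frac12$, and put $a=\pi(S)-\rho$ and $\psi=h/(100\sqrt m)$. Partition $K$ into
\[
S_1=\{x\in K\cap S:P_x(S^c)<\tfrac14\},\qquad S_2=\{x\in K\setminus S:P_x(S)<\tfrac14\},
\]
and the remainder $S_3$. By hypothesis, $d_K(S_1,S_2)\ge\psi$. If $\pi(S_3)<a/2$, then $\pi(S_1)\ge a/2$ and $\pi(S_2)\ge\frac12-\rho-\frac14\ge\frac18$. Lemma~\ref{lem:iso}, applied to $\pi$ conditioned on $K$, then gives $\pi(S_3)\ge\psi a/16$. So this bound holds in either case. By reversibility,
\[
\int_SP_x(S^c)\,d\pi=\frac12\int_SP_x(S^c)\,d\pi+\frac12\int_{S^c}P_x(S)\,d\pi\ge\frac{\pi(S_3)}8 .
\]
Thus the lazy chain has $\Phi_\rho\ge\psi/256$. Apply Lemma~\ref{lem:LS} with $s=\rho$, noting that $\Lambda\rho=\eps/2$.
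\end{proof}

\subsection{One-step coupling}

In normalized coordinates, one step is close to the free motion $x+hv$, and this remains true for complex $x$ and $v$. Moving the starting point by $h$ therefore has the same effect as moving the velocity along a vector field $\xi$ of size $O(1)$. Gaussian integration by parts bounds the resulting change of law in terms of $|\xi|$ and $\|D\xi\|_F$.

The term $D\xi$ involves second derivatives of the flow, but we never compute them. Since $\xi$ is holomorphic and bounded on a ball of radius at least $\sqrt n$, Cauchy's estimate gives $\|D\xi\|=O(1/\sqrt n)$, and so $\|D\xi\|_F=O(1)$.

Section~\ref{sec:ideal} carries this out, and Section~\ref{sec:disc} transfers the coupling to sensitive integrators, which proves Theorem~\ref{thm:main}. IMM and LM are themselves holomorphic, so Section~\ref{sec:methods} couples them directly.

\section{Convergence rate of ideal RHMC}\label{sec:ideal}

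\subsection{Good region}

The set $\M_\rho$ need not be convex: on an interval with $|\alpha|$ large, it has two components. We work in a convex subset of it. Put
\[
f(x)=\alpha^\top x-\min_{y\in\overline\M}\alpha^\top y,\qquad\theta=2\log(2^n/\rho),\qquad K=\{x\in\M:f(x)<\theta\}.
\]

\begin{lem}\label{lem:good}
We have $\pi(K)\ge1-\rho$ and $K\subset\M_\rho$, and $\|\alpha\|_x^*\le3N$ for $x\in K$.
\end{lem}

\begin{proof}
Place the origin at a minimizer of $f$, so that $\M/2\subset\M$. Then $\int_\M e^{-f/2}=2^n\int_{\M/2}e^{-f}\le2^n\int_\M e^{-f}$. That is, $\E_\pi e^{f/2}\le2^n$, and Markov's inequality gives $\pi(K^c)\le\rho$.

If $\|u\|_x<1$, then $x-u\in\M$, so $\alpha^\top u\le f(x)$. Hence $\|\alpha\|_x^*\le f(x)<\theta$ on $K$. Finally, $\theta=2(n+1)\log2+2L\le3N$, and $\theta\le3n\log(1/\rho)$ because $\rho\le\frac18$.
\end{proof}

\subsection{Stability on a complex ball}

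\begin{lem}\label{lem:field}
Normalize at any point of $\M$. Then $g^{-1}$, $U$ and $Q$ extend holomorphically to complex $x,v$ with $|x|\le\frac1{10}$, and there
\[
\|g(x)-I\|\le\tfrac52|x|,\qquad\|g(x)^{-1}-I\|\le4|x|,\qquad|Q(x,v)|\le3|v|^2,\qquad|\nabla U(x)|\le|\alpha|+2n .
\]
\end{lem}

\begin{proof}
Since $A^\top A=I$, we have $|a_i|\le1$ and $|s_i-1|\le|x|$. Hence $|s_i^{-2}-1|\le\frac52|x|$ and $|s_i|^{-3}\le\frac32$. The first bound follows from $g-I=A^\top\mathrm{Diag}(s_i^{-2}-1)A$. Power series in $g-I$ now define $g^{-1}$ and $\log\det g=\mathrm{Tr}\log g$, and give $\|g^{-1}\|\le\frac43$ and the second bound. Differentiating,
\[
Q=\sum_i\frac{(a_i^\top g^{-1}v)^2}{s_i^3}\,a_i,\qquad\nabla U=\alpha-\sum_i\frac{a_i^\top g^{-1}a_i}{s_i^3}\,a_i .
\]
The last two bounds follow from $\sum_i|a_i^\top u|^2=|u|^2$ and $\sum_i|a_i|^2=n$.
\end{proof}

In particular, after normalizing at a point of $K$,
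\begin{equation}\label{eq:gradH}
|\nabla U|\le R^2,\qquad|\partial_xH|\le13R^2,\qquad|\partial_vH|\le3R\qquad\text{for }|x|\le\tfrac1{10},\ |v|\le2R .
\end{equation}

\begin{defn}
Let $0<r\le10^{-3}$ and
\[
\Omega_r=\{(t,x,v)\in\C\times\C^n\times\C^n:\ |t|<r/R,\ |x|<r,\ |v|<R\}.
\]
An integrator is \emph{$r$-regular} if, after normalizing at any point of $K$, there is a holomorphic map $(\bx,\bv)$ on $\Omega_r$ that equals $\bF_t(x,v)$ at real points with $t>0$ and satisfies
\begin{equation}\label{eq:regular}
|\bx-x-tv|\le|t|R/20,\qquad|\bv-v|\le R/20 .
\end{equation}
\end{defn}

These bounds imply $|\bx|<3r$ and $|\bv|<2R$. For a step size $h<r/R$, the map $\bY(x,v)-x-hv$ is bounded by $hR/20\le r/20$. Cauchy's estimate (Lemma~\ref{lem:cauchy}) therefore gives
\begin{equation}\label{eq:jac}
\|D_x\bY-I\|\le\tfrac1{10},\qquad\|D_v\bY-hI\|\le\tfrac h{10}\qquad\text{for complex }|x|<r/2,\ |v|<R/2 .
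\end{equation}

\begin{lem}\label{lem:flow}
The exact flow is $r$-regular with $r=10^{-3}$.
\end{lem}

\begin{proof}
For $(t,x,v)\in\Omega_r$, solve $x_s'=t\,\partial_vH$ and $v_s'=-t\,\partial_xH$ from $(x,v)$, for $s\in[0,1]$. As long as $|x_s|<3r$ and $|v_s|<2R$, Lemma~\ref{lem:field} and \eqref{eq:gradH} give
\[
|v_s-v|\le13|t|R^2\le13rR,\qquad|x_s'-tv|\le|t|\big(|v_s-v|+4|x_s||v_s|\big)\le37r|t|R .
\]
These imply $|x_s|<2.1r$ and $|v_s|<1.1R$. So the solution stays in the region up to $s=1$, and \eqref{eq:regular} holds. Solutions of a holomorphic ODE depend holomorphically on parameters and initial data.
\end{proof}

\subsection{One-step coupling and convergence rate}

\begin{lem}\label{lem:couple}
Consider an $r$-regular integrator with $h<r/R$. If $x\in K$ and $\|y-x\|_x\le h/100$, then $\dtv(\bP'_x,\bP'_y)\le0.05$.
\end{lem}

\begin{proof}
Normalize at $x$, so that $|y|\le h/100<r/2$. By Lemmas~\ref{lem:gauss}(b) and~\ref{lem:field}, the velocity laws $\N(0,g(y))$ and $\gamma$ are within $\frac52\sqrt n\,|y|\le0.01$ in total variation. It remains to compare $\bY(0,Z)$ with $\bY(y,Z)$.

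For $s\in[0,1]$, define
\[
\xi_s(v)=D_v\bY(sy,v)^{-1}\,D_x\bY(sy,v)\,y .
\]
By \eqref{eq:jac}, $\xi_s$ is holomorphic on $|v|<R/2$, with $|\xi_s|\le\frac{11}9|y|/h\le0.02$. By Cauchy's estimate, $\|D\xi_s\|\le0.08/R$ on $|v|<R/4$.

Take a smooth cutoff $\chi:\R^n\to[0,1]$ that equals $1$ on $B$, is supported in $|v|<R/4$, and has $|\nabla\chi|\le10/R$. Then
\[
|\chi\xi_s|\le0.02,\qquad\|D(\chi\xi_s)\|_F\le\sqrt n\cdot0.28/R\le0.003 .
\]
Let $u:\R^n\to[0,1]$ be smooth, and put $\varphi_s(v)=u(\bY(sy,v))$. By the chain rule, $\partial_s\varphi_s=\xi_s\cdot\nabla\varphi_s$ on the support of $\chi$. Gaussian integration by parts (Lemma~\ref{lem:gauss}(a)) gives
\[
\Big|\frac d{ds}\E_\gamma[\chi\varphi_s]\Big|=\big|\E_\gamma[\chi\xi_s\cdot\nabla\varphi_s]\big|\le\Big(\E_\gamma|\chi\xi_s|^2+\E_\gamma\|D(\chi\xi_s)\|_F^2\Big)^{1/2}\le0.03 .
\]
Since $0\le\E_\gamma[(1-\chi)\varphi_s]\le0.01$, we get $|\E_\gamma\varphi_1-\E_\gamma\varphi_0|\le0.04$. Taking the supremum over $u$ finishes the proof.
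\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ideal}]
By Lemmas~\ref{lem:flow} and~\ref{lem:couple}, $\dtv(\cP_x,\cP_y)\le0.05$ for $x,y\in K$ with $\|y-x\|_x\le h/100$. Apply Lemma~\ref{lem:good} and Proposition~\ref{prop:cond}.
\end{proof}

\section{Convergence rate of discretized RHMC}\label{sec:disc}

Assume the hypotheses of Theorem~\ref{thm:main}. Fix $x\in K\subset\M_\rho$, normalize at $x$, and let $V=V_x\cap B$, so that $\gamma(V)\ge0.98$. For $v\in V$, Lemma~\ref{lem:flow} gives $|x_h|<0.003$ and $|v_h|\le R/2$. On the real ball of radius $\frac1{10}$ we have $g\succeq\frac34I$. Since $d_g(\bx,x_h)\le10^{-8}$, nearly shortest curves from $x_h$ to $\bx$ stay in that ball. Therefore
\begin{equation}\label{eq:err}
|\bx-x_h|\le2h^2C_x,\qquad|\bv-v_h|\le h^2C_v .
\end{equation}

\subsection{Coupling between ideal and discretized RHMC}

\begin{lem}\label{lem:match}
The velocity $v^*$ exists for every $v\in V$, and $\dtv(\bP'_x,\cP_x)\le0.03$.
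\end{lem}

\begin{proof}
By \eqref{eq:jac} for the exact flow, $w\mapsto w-Y(0,w)/h$ is $\frac1{10}$-Lipschitz on the real ball $|w|<R/2$. So $Y(0,\cdot)$ is a diffeomorphism of that ball onto an open set.

For $v\in V$, the contraction $w\mapsto w-(Y(0,w)-\bx)/h$ moves $v$ by at most $2hC_x$, by \eqref{eq:err}. It thus maps the closed ball of radius $3hC_x$ about $v$ into itself, and its fixed point is $v^*$. Hence $|v^*-v|\le3\cdot10^{-8}/\sqrt n$. As $|v|\le10\sqrt n$, this gives $\gamma(v^*)\ge0.999\,\gamma(v)$.

The map $v\mapsto v^*=Y(0,\cdot)^{-1}(\bY(0,v))$ is $C^1$ near $V$. By sensitivity, it is one-to-one on $V$ with $|\det Dv^*|\ge0.998$ there. For a measurable set $S$, let $W=\{v\in V:\bY(0,v)\in S\}$. Changing variables,
\[
\cP_x(S)\ge\gamma(\{v^*:v\in W\})=\int_W\gamma(v^*)\,|\det Dv^*|\,dv\ge0.99\,\gamma(W)\ge\bP'_x(S)-0.03 .\qedhere
\]
\end{proof}

\subsection{Bound on rejection probability}

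\begin{lem}\label{lem:reject}
$\dtv(\bP_x,\bP'_x)\le0.03$.
\end{lem}

\begin{proof}
Let $v\in V$. The exact flow conserves $H$, so \eqref{eq:gradH} and \eqref{eq:err} give
\[
|H(\bx,\bv)-H(0,v)|=|H(\bx,\bv)-H(x_h,v_h)|\le26R^2h^2C_x+3Rh^2C_v\le0.01 .
\]
The rejection probability is therefore at most $\gamma(V^c)+0.01\le0.03$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x,y\in K$ with $\|y-x\|_x\le h/100$. By Lemmas~\ref{lem:flow}--\ref{lem:reject},
\[
\dtv(\bP_x,\bP_y)\le\dtv(\bP_x,\cP_x)+\dtv(\cP_x,\cP_y)+\dtv(\cP_y,\bP_y)\le0.06+0.05+0.06<\tfrac12 .
\]
Apply Lemma~\ref{lem:good} and Proposition~\ref{prop:cond}.
\end{proof}

\section{Numerical integrators}\label{sec:methods}

In terms of the middle velocity $w$, both methods of \cite[Section 7]{KLSV23} with step size $t$ read
\begin{equation}\label{eq:scheme}
\begin{aligned}
w&=v-\tfrac t2\big(\nabla U(x)+Q(z_0,w)\big),\\
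\bx&=x+\tfrac t2\big(g(z_0)^{-1}+g(z_1)^{-1}\big)w,\\
\bv&=w-\tfrac t2\big(\nabla U(\bx)+Q(z_1,w)\big).
\end{aligned}
\end{equation}
Here $z_0=z_1=(x+\bx)/2$ for IMM, and $(z_0,z_1)=(x,\bx)$ for LM. Both methods are symplectic, and hence preserve volume. Both have order two, meaning that $\bF_t(x,v)$ and $F_t(x,v)$ have the same Taylor expansion at $t=0$ through $t^2$ \cite[Chapters II and VI]{HLW06}.

Implicit equations can have several roots or none, and the root must be chosen reversibly \cite{NDD22,LSS23}. Call a root \emph{short} if $\|\bx-x\|_z<r_0$ and $\|tw\|_z^*<r_0$ for both $z=x$ and $z=\bx$, where $r_0$ is a universal constant fixed below. The method returns the short root, and is undefined if there is none. On $\Omega_r$ this is the root that continues from $t=0$, which is the one analyzed in \cite{KLSV23}. Our proof applies to any integrator that agrees with it there.

\subsection{Regularity}

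\begin{lem}\label{lem:methods}
For suitable universal constants $r_0$ and $r$, IMM and LM are $r$-regular integrators.
\end{lem}

\begin{proof}
Normalize at any point, and put $p=tw$ and $p_0=tv-\frac{t^2}2\nabla U(x)$. Since $Q$ is quadratic in the velocity, the first two equations of \eqref{eq:scheme} become
\[
p=p_0-\tfrac12Q(z_0,p),\qquad\bx=x+p_0-\tfrac12Q(z_0,p)+\tfrac12\big(g(z_0)^{-1}+g(z_1)^{-1}-2I\big)p .
\]
Write this as
\begin{equation}\label{eq:fixed}
(\bx,p)=(x+p_0,\,p_0)+e(x,\bx,p).
\end{equation}
By Lemma~\ref{lem:field}, $e$ is holomorphic and of size $O(\sigma^2)$ for $|x|,|\bx|,|p|\le\sigma\le\frac1{10}$. By Cauchy's estimate, we can fix $r_0$ so that $e$ is $\frac12$-Lipschitz on $|x|,|\bx|,|p|\le r_0$.

Normalizing at $x$ itself shows that there is at most one short root. By the implicit function theorem, it exists on an open set of $(x,v)$ and is smooth there. The substitution $(x,v,w,\bx,\bv)\mapsto(\bx,-\bv,-w,x,-v)$ preserves both \eqref{eq:scheme} and shortness. So both methods are integrators.

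Now normalize at a point of $K$, and let $(t,x,v)\in\Omega_r$. By \eqref{eq:gradH}, $|p_0|\le2|t|R\le2r$. For small $r$, the right side of \eqref{eq:fixed} is a contraction of $\{|\bx|,|p|\le4r\}$ into itself. Its iterates from $0$ converge uniformly, so the fixed point is holomorphic on $\Omega_r$. At real arguments it is real, and it is short if $10r<r_0$.

From $|p|\le|p_0|+\frac32|p|^2$ and $|p|\le4r$ we get $|p|\le3|t|R$. Thus $w=p/t$ is holomorphic with $|w|\le3R$. Substituting into \eqref{eq:scheme} and using Lemma~\ref{lem:field},
\[
|w-v|+|\bv-v|=O(|t|R^2)=O(rR),\qquad|\bx-x-tv|=O(r|t|R).
\]
This gives \eqref{eq:regular} once $r$ is small enough.
\end{proof}

\subsection{Rejection probability and convergence rate}

\begin{lem}\label{lem:energy}
For IMM and LM with $h<r/R$, the rejection probability at any $x\in K$ is at most $0.01+O(h^3N^2+h^4N^3)$.
\end{lem}

\begin{proof}
Normalize at $x$, and let $\lambda=hR/r$. The energy error $\Delta(t,v)=H(\bF_t(0,v))-H(0,v)$ is holomorphic for $|t|<r/R$ and $|v|<R$. By \eqref{eq:gradH} and \eqref{eq:regular}, $|\Delta|\le R^2$. Since the methods have order two, the coefficients of $1,t,t^2$ in $\Delta$ vanish for real $v$, and hence for all $v$. By Lemma~\ref{lem:cauchy}, $|\Delta(h,v)|\le R^2\lambda^3$, and so $\Delta(h,\cdot)$ is $2R\lambda^3$-Lipschitz on $B$.

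Let $Z'$ be the point of $B$ nearest to $Z$. By Lemma~\ref{lem:gauss}(c), $\Delta(h,Z')$ has standard deviation at most $2R\lambda^3$.

Replacing $(t,v)$ by $(-t,-v)$ leaves \eqref{eq:fixed} unchanged and negates $w$ and $\bv$. Hence $\Delta(-t,-v)=\Delta(t,v)$. As $Z'$ is symmetric, $t\mapsto\E\Delta(t,Z')$ is even, so it vanishes to order four at $0$. Lemma~\ref{lem:cauchy} then gives $|\E\Delta(h,Z')|\le R^2\lambda^4$. The rejection probability is at most
\[
\gamma(B^c)+\E|\Delta(h,Z')|\le0.01+2R\lambda^3+R^2\lambda^4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:methods}]
For small $c$ we have $h<r/R$, and the rejection probability on $K$ is at most $0.1$ by Lemma~\ref{lem:energy}. By Lemmas~\ref{lem:methods} and~\ref{lem:couple}, $\dtv(\bP_x,\bP_y)\le0.1+0.05+0.1$ for $x,y\in K$ with $\|y-x\|_x\le h/100$. Apply Lemma~\ref{lem:good} and Proposition~\ref{prop:cond}.
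\end{proof}

\appendix

\section{The one-to-one condition}\label{app:example}

This appendix explains condition (ii) of Definition~\ref{def:sensitive}. It is not used in the proofs above.

\paragraph{The condition cannot be dropped.}
Take $\M=(-1,1)$, $\alpha=0$, $\Lambda=2$ and $\eps=\frac14$. Use the area-preserving coordinates $q=\int_0^x\sqrt g\in\R$ and $p=v/\sqrt g$. Then $p\sim\N(0,1)$ and $H=U(q)+p^2/2$, where $U'$ and $U''$ are bounded. Start from the ordinary leapfrog method,
\[
p_1=p-\tfrac t2U'(q),\qquad\bar q=q+tp_1,\qquad\bar p=p_1-\tfrac t2U'(\bar q).
\]
Fix a small $h$, and let $0<\eta<h^3$. Round $hp$ to the nearest multiple of $h^3$, add an odd sawtooth of slope $h$ and amplitude $\eta$, and smooth the jumps on intervals of total length $\eta$. This gives a smooth odd function $\sigma$ with $|\sigma(p)-hp|\le2h^3$. Outside those intervals,
\[
\sigma'=h\qquad\text{and}\qquad\mathrm{dist}(\sigma,h^3\mathbb Z)\le\eta .
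\]
At the step size $t=h$, replace $tp_1$ by $\sigma(p_1)$. The resulting map is smooth, area-preserving and reversible.

Suppose that $|p|\le10$ and that $p_1$ avoids the smoothing intervals. This has probability above $0.99$. Then $C_x,C_v=O(1)$, and the Jacobian ratio in (i) is $1+O(t^2)$ for every $t\le2h$. So for a small fixed $h$ and every $\eta$, all the hypotheses stated in \cite{KLSV23} hold.

However, each step changes $q$ modulo $h^3$ by at most $\eta$, except with probability at most $\eta$. The set $S=\{q\bmod h^3\in(0,h^3/2)\}$ has $\pi(S)=\frac12$ by symmetry. Starting from $\pi_0=\pi(\cdot\mid S)$, for any fixed $T$ we have $\pi_T(S)\to1$ as $\eta\to0$. Thus, without (ii), the mixing time has no bound in terms of $m,n,h,\Lambda,\eps$.

\paragraph{The condition is automatic on a ball.}
Normalize at $x\in K$, the only points at which the proof uses sensitivity. Suppose that (i) and the bounds of Theorem~\ref{thm:main} hold for all $|v|\le11\sqrt n$. As in Lemma~\ref{lem:match}, $v\mapsto v^*$ is $C^1$ on this ball and moves points by less than $\frac14$. The straight homotopy to the identity shows that it has degree one over the image of each point of $B$. Its Jacobian never vanishes and so has constant sign, which means that the degree counts preimages. Hence (ii) holds with $V_x=B$.

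\section{Lemmas}\label{app:lemmas}

\begin{lem}[{\cite[Theorem 2.5]{LV07}}]\label{lem:iso}
For $x,y$ in a convex body $K$, let $p,x,y,q$ lie in this order on a chord with endpoints $p,q$, and set $d_K(x,y)=\frac{|x-y||p-q|}{|p-x||y-q|}$. If $\mu$ is a log-concave probability measure with support $K$ and $S_1,S_2,S_3$ is a measurable partition of $K$, then $\mu(S_3)\ge d_K(S_1,S_2)\,\mu(S_1)\,\mu(S_2)$.
\end{lem}

\begin{lem}[\cite{LS93}]\label{lem:LS}
For a lazy kernel $P$ reversible with respect to $\pi$ and $0<s<\frac12$, let
\[
\Phi_s=\inf_{s<\pi(S)\le1/2}\frac{\int_SP_x(S^c)\,d\pi}{\pi(S)-s}.
\]
From a start of warmness $\Lambda$, we have $\dtv(\pi_T,\pi)\le\Lambda s+\Lambda(1-\Phi_s^2/2)^T$.
\end{lem}

\begin{lem}[Cauchy's estimate and Schwarz's lemma]\label{lem:cauchy}
Let $\varphi$ be a holomorphic map into $\C^l$ on the ball of radius $\sigma$ about $z\in\C^k$, with $|\varphi|\le\beta$. Then $\|D\varphi(z)\|\le\beta/\sigma$. If $\varphi$ vanishes to order $j$ at $z$, then $|\varphi(z+u)|\le\beta(|u|/\sigma)^j$ for $|u|<\sigma$.
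\end{lem}

Both claims reduce to one variable by restricting to a complex line and pairing with a unit vector. In particular, neither depends on the dimension.

\begin{lem}[Gaussian estimates]\label{lem:gauss}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\xi$ be a smooth, compactly supported vector field on $\R^n$, and let $\varphi$ be smooth near its support with $|\varphi|\le1$. Then $|\E_\gamma[\xi\cdot\nabla\varphi]|^2\le\E_\gamma|\xi|^2+\E_\gamma\|D\xi\|_F^2$.
\item[(b)] If $\Sigma$ is symmetric and $\|\Sigma-I\|\le\frac12$, then $\dtv(\N(0,\Sigma),\gamma)\le\|\Sigma-I\|_F$.
\item[(c)] If $\varphi:\R^n\to\R$ is $\ell$-Lipschitz, then $\mathrm{Var}\,\varphi(Z)\le\ell^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $\delta(\xi)=v\cdot\xi-\mathrm{div}\,\xi$. Integration by parts gives $\E_\gamma[\xi\cdot\nabla\varphi]=\E_\gamma[\varphi\,\delta(\xi)]$. Since $\partial_j\delta(\xi)=\xi_j+\delta(\partial_j\xi)$, two further integrations by parts give the Skorokhod identity
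\[
\E_\gamma\delta(\xi)^2=\E_\gamma[\xi\cdot\nabla\delta(\xi)]=\E_\gamma|\xi|^2+\E_\gamma\sum_{i,j}\partial_i\xi_j\,\partial_j\xi_i .
\]
The claim follows by Cauchy--Schwarz.

For (b), let $\lambda_i$ be the eigenvalues of $\Sigma-I$. The relative entropy is $\frac12\sum_i(\lambda_i-\log(1+\lambda_i))\le\frac12\sum_i\lambda_i^2$, and Pinsker's inequality applies. Part (c) is the Gaussian Poincar\'e inequality.
\end{proof}

\end{document}
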